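\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{cond}{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\hl}{\hat\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}

\title{Empirical Bayes in singular models:\\ when it is Bayesian, and what it costs otherwise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prior hyperparameters are often set by maximizing the marginal likelihood, and the resulting empirical Bayes (EB) posterior is used in place of a Bayesian one. We study this practice for analytic models on compact parameter sets, identifiable or not, and for classes of priors that may degenerate, including Gaussian priors with free variances. We show that the problem converges to an EB problem in a Gaussian experiment, with a scale-invariant class of limiting priors. The Kullback--Leibler risk of the EB predictive density is $(r+\kappa+o(1))/n$, where $r$ is the learning coefficient of the oracle prior and $\kappa\ge0$. Moreover, $\kappa=0$ if and only if the EB posterior merges with some Bayesian posterior, and this happens if and only if one limiting prior dominates all the others. The criterion WAIC errs in the opposite direction and reports $(r-\kappa)/n$. For non-degenerate classes, EB is thus never better at first order than any fixed prior of the class, and in overfitted mixtures it is typically strictly worse than all of them. For scale priors that degenerate in a regular model, we prove that EB is super-efficient, as conjectured by Rizzelli, Rousseau and Petrone, and we determine when its marginal posteriors merge.
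\end{abstract}

\section{Introduction}

A Bayesian analysis usually starts from a class of priors $\{\Pi_\lambda,\lambda\in\Lambda\}$, and a common way to settle $\lambda$ is to use the maximum marginal likelihood estimate (MMLE). Plugging it into Bayes' formula gives an empirical Bayes (EB) posterior. This is the evidence framework for neural networks (MacKay, 1992) and the basis of automatic relevance determination (Tipping, 2001). No true prior is assumed to exist. The practice rests on two beliefs: that the EB posterior is close to a Bayesian posterior, and that letting the data choose $\lambda$ is better than fixing it.

The first belief is supported in regular models when $\sup_\lambda\pi_\lambda(\theta_0)<\infty$ at the true parameter $\theta_0$. Petrone, Rousseau and Scricciolo (2014) showed that the MMLE then approaches the \emph{prior oracle} $\arg\max_\lambda\pi_\lambda(\theta_0)$, and that EB and Bayesian posteriors merge. Rizzelli, Rousseau and Petrone (2024), henceforth RRP, proved that merging with the oracle posterior is faster than with the others. They also obtained the limit of the MMLE for degenerate priors, and a rate for the Dirichlet parameter of an overfitted mixture. Related work gives contraction rates in nonparametric models (Rousseau and Szab\'o, 2017; Zhang and Gao, 2020) and treats high-dimensional linear regression (Lee and Deb, 2026).

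Two standard examples show what is missing. In automatic relevance determination, each coefficient $\beta_j$ has a $N(0,\tau_j^2)$ prior, and the oracle is a point mass whenever the true coefficient is zero. RRP conjecture that EB is then super-efficient, and leave open whether the marginal posterior of the other coefficients merges with a Bayesian one. In a mixture with too many components, or a network with too many units, the true parameters form a set of positive dimension, and $\pi_\lambda(\theta_0)$ is not even defined. RRP raise the behavior of EB in non-identifiable models as an open question. Apart from their mixture result, the closest analysis we know is that of Nakajima and Watanabe (2006), who computed the risk of an EB procedure in linear networks and related it to James--Stein shrinkage.

For a \emph{fixed} prior, such singular models are covered by the theory of Watanabe (2009, 2010). The predictive risk is $(r+o(1))/n$, where the \emph{learning coefficient} $r$ replaces half the dimension, and the criterion WAIC estimates this risk without first-order bias. Watanabe (2010, Section 5.1) lists hyperparameter optimization in singular models as future work. In regular models, Watanabe (2015) showed that smooth priors differ in risk only at order $n^{-2}$, and that the MMLE need not be optimal at that order.

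\subsection{Contributions and structure of the paper}

We treat singular models and degenerate priors together. In Section \ref{sec:limit} we rescale the priors around the true density. The whole class then converges to a class $\cN$ of measures on the cone of scores (Theorem \ref{th:tame}), and EB converges to EB over $\cN$ in a Gaussian experiment (Theorem \ref{th:limit}). The selected prior may remain random in the limit.

Our main result, Theorem \ref{th:main} in Section \ref{sec:merge}, is a dichotomy. If $\cN$ has a greatest element, this element is the right extension of the prior oracle: the EB posterior merges with the oracle posterior and has its risk $r/n$. Otherwise the EB posterior merges with no Bayesian posterior, from any sequence of priors, and its risk is $(r+\kappa)/n$ with $\kappa>0$. So in singular models both beliefs can fail at first order, and a failure of the first always has a cost. Hierarchical Bayes avoids this cost for non-degenerate classes and, in cumulative risk, for Gaussian scale priors (Section \ref{sec:hb}). Section \ref{sec:ex} treats automatic relevance determination and overfitted mixtures, and Section \ref{sec:final} discusses the limits of the results. All proofs are in the Supplement that follows.

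Several tools are borrowed. Normalized scores come from the likelihood theory of mixtures (Gassiat, 2002; Liu and Shao, 2003), and Lemma \ref{lem:scores} adapts Watanabe's use of resolution of singularities. For a single prior, identity \eqref{eq:state} and the risk formulas are Watanabe's. The inequality $\kappa\ge0$ uses the comparison between following the leader and being the leader from online learning (Kalai and Vempala, 2005); Gr\"unwald and de Rooij (2005) found a related loss for plug-in codes. What is new is the limit of a whole class of priors, the exact EB risk, and the characterization of $\kappa=0$.

\section{Limit behavior of the MMLE}\label{sec:limit}

Let $Y=(Y_1,\dots,Y_n)$ be i.i.d.\ from $P_0$, with density $p_0$ in the model $\{p_\theta,\theta\in\Theta\}$. Write $p_\theta^{(n)}$ for the joint density and $m_\lambda^{(n)}=\int p_\theta^{(n)}\dd\Pi_\lambda(\theta)$. Since the supremum may not be attained, we call MMLE any measurable choice $\hl_n$ such that
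\[
m^{(n)}_{\hl_n}(Y)\ge e^{-\delta_n}\sup_\lambda m_\lambda^{(n)}(Y),\qquad \delta_n\to0 .
\]
The EB predictive density is $q_n=\int p_\theta\dd\Pi_{\hl_n}(\theta\mid Y)$. The following condition is assumed throughout.

\begin{cond}\label{cond}
The set $\Theta\subset\R^d$ is compact and semialgebraic. The densities $p_\theta$ have a common support and are not all equal. The map $\theta\mapsto p_\theta(y)/p_0(y)$ has a jointly measurable holomorphic extension to an open set $U\subset\mathbb C^d$ containing $\Theta$, real at real points. The functions $\sup_U|p_\theta/p_0|$ and $\sup_\Theta|\log(p_\theta/p_0)|$ have finite $P_0$-moments of all orders.
\end{cond}

Neither identifiability nor an invertible Fisher information is required. With bounded parameters, the condition covers Gaussian location mixtures and latent class models with probabilities bounded away from zero. It also covers reduced-rank regression and networks of any depth with analytic activations, bounded inputs and Gaussian noise of known variance.

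\subsection{Tangent classes of priors}

We work with densities rather than parameters. Let $\|\cdot\|$ be the norm of $L^2(P_0)$, and set
\[
s_\theta=p_\theta/p_0-1,\qquad \chi(\theta)=\|s_\theta\| .
\]
Let $S$ be the closure of $\{s_\theta/\chi(\theta):\chi(\theta)>0\}$, and let $\cV=\{tu:t\ge0,u\in S\}$. By Lemma \ref{lem:scores}, $S$ is compact, so the cone $\cV$ is locally compact. Given a positive function $c$, let $\nu_{\eps,\lambda}$ be the law of $s_\theta/\eps$ under $\Pi_\lambda$, divided by $c(\eps)$. Limits of measures on $\cV$ are vague limits.

\begin{defi}\label{def:tangent}
The class $\{\Pi_\lambda\}$ has \emph{tangent class} $\cN\ne\{0\}$, with \emph{index} $r\ge0$, if a measurable $c$ can be chosen such that, as $\eps\to0$:
\begin{enumerate}
\item[(a)] $c(b\eps)/c(\eps)\to b^{2r}$ for all $b>0$, and $\sup_\lambda\Pi_\lambda(\chi\le\eps)=O(c(\eps))$;
\item[(b)] every limit of a sequence $\nu_{\eps_k,\lambda_k}$ with $\eps_k\to0$ lies in $\cN$, and every element of $\cN$ is the limit of $\nu_{\eps,\lambda(\eps)}$ for some choice of $\lambda(\eps)$.
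\end{enumerate}
\end{defi}

In a regular model with bounded equicontinuous prior densities, $r=d/2$ and $\cN$ is the closure of the set of measures $\pi_\lambda(\theta_0)\,\mathrm{Leb}$ on the tangent space. Its greatest element corresponds to the prior oracle.

We now show that tangent classes exist in wide generality. A set or function is \emph{subanalytic} if it is definable in the real field expanded by the restricted analytic functions. This includes semialgebraic functions, and analytic functions restricted to compact semialgebraic sets. A class of Lebesgue densities on $\Theta$ is subanalytic if $\pi_\lambda\propto w(\lambda,\cdot)$ for a subanalytic function $w\geq0$ on $\Lambda\times\Theta$.

\begin{defi}
A class of densities $\{\pi_\lambda\}$ is \emph{tame} if, for every $\delta>0$, there is a subanalytic class $\{\pi_\lambda^\delta\}$ with the following property: for each $\lambda$ there is $\lambda'$ such that $|\pi_\lambda-\pi^\delta_\lambda|\le\delta(\pi_\lambda+\pi_{\lambda'})$.
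\end{defi}

Subanalytic classes are tame, for instance Student priors with fixed rational degrees of freedom and free location and scale. So are the following classes.
\begin{enumerate}
\item[(T1)] \emph{Non-degenerate classes}: $\pi_\lambda\propto h(\lambda,\cdot)w$, where $w\ge0$ is subanalytic and integrable, $\Lambda$ is compact semialgebraic, and $h$ is continuous and positive.
\item[(T2)] Gaussian priors truncated to a convex body $\Theta$, with mean in a semialgebraic subset of $\Theta$ and covariance in a semialgebraic cone of positive definite matrices. This includes weight decay and all forms of automatic relevance determination with free variances. Products of centered Laplace priors with free scales are also tame if $0\in\Theta$.
\end{enumerate}

\begin{theo}\label{th:tame}
Every tame class such that
\begin{equation}\label{eq:mass}
\sup_\lambda\Pi_\lambda(\chi\le\eps)\ge\eps^A\quad\text{for some $A$ and all small $\eps$}
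\end{equation}
has a tangent class.
\end{theo}

The proof, and the verification of (T1) and (T2), are in Section \ref{S:tame} of the Supplement. Since $\chi$ is Lipschitz, \eqref{eq:mass} holds if $\Theta$ is a convex body and one prior density is bounded below near one true parameter.

\subsection{Convergence of the marginal likelihood and of the EB posterior}

Let $\G_n(u)=n^{-1/2}\sum_iu(Y_i)$ for $u\in S$. This process converges in $C(S)$ to a centered Gaussian process $\xi$ with covariance $\langle u,u'\rangle$. Extend each $z\in C(S)$ to $\cV$ by $z(tu)=tz(u)$, and define
\[
M(z;\nu)=\int e^{z(v)-\|v\|^2/2}\,\nu(\mathrm dv),\qquad \bar M(z)=\max_{\nu\in\cN}M(z;\nu),\qquad
\mu_{z,\nu}(\mathrm dv)=\frac{e^{z(v)-\|v\|^2/2}\,\nu(\mathrm dv)}{M(z;\nu)} .
\]
These are the marginal likelihood, its maximum and the posterior in a Gaussian shift experiment. Put $c_n=c(n^{-1/2})$ and $\nu_{n,\lambda}=\nu_{n^{-1/2},\lambda}$. Let $\mu_n$ be the EB posterior law of $v=\sqrt n\,s_\theta$. Its mean is $\bar v_n=\sqrt n\,(q_n/p_0-1)$.

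\begin{theo}\label{th:limit}
Suppose that the class has a tangent class $\cN$ with index $r$.
\begin{enumerate}
\item[(a)] $\log\{\sup_\lambda m_\lambda^{(n)}(Y)/(c_np_0^{(n)}(Y))\}$ converges to $\log\bar M(\xi)$ in law, with convergence of means. Moreover,
\[
\inf_\lambda KL(p_0^{(n)}\Vert m_\lambda^{(n)})=-\log c_n+O(1)=(r+o(1))\log n .
\]
\item[(b)] The sequence $(\G_n,\nu_{n,\hl_n},\mu_n)$ is tight. Each of its limits in law has the form $(\xi,\hat\nu,\mu_{\xi,\hat\nu})$, where $\hat\nu$ almost surely maximizes $M(\xi;\cdot)$ over $\cN$.
\item[(c)] Almost surely, all maximizers give the same posterior mean $\bar v(\xi)$, and $\bar v_n\to\bar v(\xi)$ in law in $L^2(P_0)$.
\item[(d)] For every $z\in C(S)$ and every maximizer $\nu$ of $M(z;\cdot)$,
\begin{equation}\label{eq:state}
\int\{\|v\|^2-z(v)\}\,\mu_{z,\nu}(\mathrm dv)=2r .
\end{equation}
\end{enumerate}
\end{theo}

The proof is in Section \ref{S:limit}. Since $KL(p_0^{(n)}\Vert m_\lambda^{(n)})$ is the cumulative predictive risk of $\Pi_\lambda$, part (a) identifies $r$ as the learning coefficient of the Kullback--Leibler oracle of RRP. For a single prior, \eqref{eq:state} expresses the homogeneity of its limit measure. The measures in $\cN$ need not be homogeneous. However, the class $\cN$ is invariant under dilations, and \eqref{eq:state} is the first-order condition along a dilation.

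\section{EB approximations to Bayesian inference}\label{sec:merge}

\subsection{Merging and predictive risk}

Let $(\Pi_n)$ be non-random priors on $\Theta$, which may depend on $p_0$. We say that the EB posterior \emph{merges} with their posteriors if the bounded Lipschitz distance between the two posterior laws of $\sqrt n\,s_\theta$ tends to zero in probability. This notion ignores differences between parameters that give the same density. It is implied by merging in total variation on $\Theta$, so a failure to merge in our sense is also a failure in total variation.

The predictive loss of EB, and its WAIC centered at the empirical loss of $p_0$, are
\[
K_n=KL(p_0\Vert q_n),\qquad
W_n=\frac1n\sum_{i=1}^n\Big\{-\log\frac{q_n}{p_0}(Y_i)+\Var\big(\log p_\theta(Y_i)\mid Y\big)\Big\},
\]
where the variance is under the EB posterior.

\begin{theo}\label{th:main}
Suppose that the class has a tangent class $\cN$ with index $r$, as it does when it is tame and satisfies \eqref{eq:mass}. Let $\kappa=\frac12E\|\bar v(\xi)\|^2-r$. Then $0\le\kappa<\infty$ and
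\[
nEK_n\to r+\kappa,\qquad nEW_n\to r-\kappa .
\]
Furthermore, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\kappa=0$;
\item[(ii)] there is $\nu^*\in\cN$ such that $\nu\le\nu^*$, as measures, for all $\nu\in\cN$;
\item[(iii)] the EB posterior merges with the posteriors from $\Pi_{\lambda_n}$, for some non-random sequence $(\lambda_n)$ in $\Lambda$;
\item[(iv)] the EB posterior merges with the posteriors from some non-random sequence of priors on $\Theta$.
\end{enumerate}
\end{theo}

The proof is in Section \ref{S:main}. Statement (ii) involves only the local prior masses, and can be checked without computing any posterior. When it fails, the MMLE keeps switching between priors that favor different directions $v$, following the noise $\G_n$. The proof identifies $\kappa$ as the loss from this switching per unit of $\log n$. The formula for $W_n$ shows that WAIC, computed at the selected hyperparameter, does not reveal the loss: it underestimates the risk by $2\kappa/n$.

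\subsection{Comparison with fixed and hierarchical priors}\label{sec:hb}

A class with one element has a tangent class with one element, so (ii) holds and its risk is $(r+o(1))/n$. Now take a class of type (T1). Each $\pi_\lambda$, and each hierarchical prior $\int\pi_\lambda\dd H(\lambda)$, is a positive continuous multiple of $w$. Each is therefore tame, and all have the same index. This gives the following result.

\begin{cor}\label{cor:nondeg}
In a non-degenerate class satisfying \eqref{eq:mass}, every fixed prior and every hierarchical prior has predictive risk $(r+o(1))/n$, whereas EB has risk $(r+\kappa+o(1))/n$. Hence EB is never better at first order than any of them. It is strictly worse than all of them unless its posterior merges with a Bayesian posterior.
\end{cor}

If the priors can degenerate, $r$ may be smaller than the learning coefficient of every fixed prior, and EB can gain. For Gaussian scale priors, a single hyperprior obtains this gain in cumulative risk without paying $\kappa$.

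\begin{prop}\label{prop:hb}
Let $\Theta$ be a product of $J$ balls centered at zero, and let $\Pi_\tau$, $\tau\in(0,\infty)^J$, be the product of the truncated $N(0,\tau_j^2I)$ laws. Give the $\tau_j$ independent hyperpriors with $P(\tau_j=2^{-k})\propto(k+1)^{-2}$, $k\ge0$. For every true density satisfying Condition \ref{cond}, the sum of the first $n$ predictive risks is $(r+o(1))\log n$ for the hierarchical prior and $(r+\kappa+o(1))\log n$ for EB.
\end{prop}

The proofs of this proposition and of the next two are in Section \ref{S:ex}.

\subsection{Examples and extensions}\label{sec:ex}

\begin{ex}[\emph{The loss is not bounded by the dimension}]
Observe $X$, uniform on $[0,2\pi]$, and the response $a\sqrt2\cos(bX)$ plus standard normal noise, with true $a=0$. Under $\Pi_\lambda$, let $a$ be uniform on $[-1,1]$ and $b=\lambda\in\{1,\dots,N\}$. Then $r=1/2$, and $\cN$ consists of equal multiples of Lebesgue measure on $N$ orthogonal lines. EB selects the line with the largest $\xi_j^2$, where the $\xi_j$ are independent standard normal. Thus $r+\kappa=\frac12E\max_j\xi_j^2\sim\log N$, with two parameters and one hyperparameter. This is the effect described by Hartigan (1985) for maximum likelihood.
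\end{ex}

\begin{ex}[\emph{Automatic relevance determination}]
Consider the partially degenerate case of RRP. Let $\theta=(\eta,\beta_1,\dots,\beta_J)$ range over a product set, with $J\geq1$, and write $d=d_\eta+d_\beta$. Suppose that $\theta_0=(\eta_0,0)$ is interior, that it is the only true parameter, and that the Fisher information $I$ at $\theta_0$ is invertible.

The blocks are independent a priori. The densities $\pi(\eta\mid\lambda_0)$ are equicontinuous at $\eta_0$, with $0<\sup_{\lambda_0}\pi(\eta_0\mid\lambda_0)<\infty$. The block $\beta_j$ has the law of $\tau_jU_j$ truncated to its range, with $\tau_j\in(0,T]$. Here $U_j$ has any Lebesgue density $\rho_j$ whose support contains zero, for instance Gaussian, Laplace or horseshoe. The hyperparameter is $\lambda=(\lambda_0,\tau_1,\dots,\tau_J)$.

\begin{prop}\label{prop:ard}
This class has a tangent class, with $r=d_\eta/2$ and $0<\kappa<d_\beta/2$. The EB posterior mean $\hat\theta_n$ is super-efficient:
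\[
nE\,(\hat\theta_n-\theta_0)^TI(\hat\theta_n-\theta_0)\to d_\eta+2\kappa<d .
\]
If $I_{\eta\beta}=0$, the marginal EB posterior of $\eta$ merges in total variation with the oracle posterior, which sets $\beta=0$, and with the posterior from any continuous positive prior on $\Theta$. If $I_{\eta\beta}\ne0$, it merges with neither.
\end{prop}

Thus EB beats the efficiency bound but never reaches the oracle. Suppose that the blocks are scalar, the $\rho_j$ are Gaussian and $(I^{-1})_{\beta\beta}$ is diagonal. Each standardized null coefficient is then estimated in the limit by $Z(1-Z^{-2})_+$, with $Z$ standard normal, and $\kappa=2\{\varphi(1)-\Phi(-1)\}d_\beta\approx0.167\,d_\beta$.
\end{ex}

\begin{ex}[\emph{Overfitted mixtures}]
Let $p_\theta(y)=\sum_{j=1}^Kw_j\varphi(y-\gamma_j)$, where $\varphi$ is the standard normal density on $\R^m$ and the $\gamma_j$ lie in a closed cube $\Gamma$. The true density has $K_0<K$ components, with distinct interior locations $\gamma_l^0$ and weights $w_l^0>0$. The weights have a Dirichlet$(\alpha,\dots,\alpha)$ prior with fixed $\alpha<m/2$, as recommended by Rousseau and Mengersen (2011). The locations are i.i.d.\ with density $g_\lambda$, jointly continuous and positive on $\Lambda\times\Gamma$, where $\Lambda$ is a compact subset of a Euclidean space. Set
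\[
G_\lambda(\gamma_{K_0+1},\dots,\gamma_K)=\prod_{l\le K_0}g_\lambda(\gamma_l^0)\prod_{j>K_0}g_\lambda(\gamma_j).
\]

\begin{prop}\label{prop:mix}
This class has a tangent class, with $2r=K_0(m+1)-1+(K-K_0)\alpha$. Every fixed or hierarchical prior has risk $(r+o(1))/n$. We have $\kappa=0$ if and only if a single $\lambda$ maximizes $G_\lambda$ at every point of $\Gamma^{K-K_0}$.

In particular, suppose that each maximizer of $\prod_lg_\lambda(\gamma_l^0)$ is an interior point of $\Lambda$ at which $\nabla_\lambda g_\lambda$ exists and is not identically zero. Then $\kappa>0$, and there is no non-random sequence $\lambda_n$ such that $\hl_n-\lambda_n\to0$ in probability.
\end{prop}

The last assumption holds when $g_\lambda$ is a truncated $N(\lambda,\sigma^2I)$ density and $\Lambda$ is a large cube. Hence fitting the prior mean of the locations by MMLE is asymptotically worse than leaving it at an arbitrary value. Also, the agreement between the MMLE and the Kullback--Leibler oracle, proved by RRP for identifiable models, fails here.
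\end{ex}

\section{Final remarks}\label{sec:final}

Whether EB approximates a Bayesian procedure is decided by an order relation among the local limits of the priors. In a regular model with smooth priors these limits are proportional, so a prior oracle exists. In a singular model, or when the priors can collapse, different priors can favor different directions. Choosing among them then has a first-order cost.

Our results concern i.i.d.\ data, well-specified models of fixed dimension and compact parameter sets. RRP also allow dependent data and growing dimension for the limit of the MMLE, and we do not. The risk comparisons are pointwise in the true density, as in Watanabe's theory, and say nothing about minimax risk. Finally, Theorem \ref{th:tame} is not claimed for hyperparameters that enter as exponents, such as a free Dirichlet parameter. For these, Definition \ref{def:tangent} has to be checked directly.

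\appendix
\section*{Supplement}

We write $\nu(\phi)=\int\phi\dd\nu$, $P_n$ for the empirical measure, and $C$ for constants that may change from line to line.

\section{The likelihood in an analytic model}\label{S:lik}

\begin{lem}\label{lem:scores}
The set $S$ is compact, and its elements have versions such that $u\mapsto u(y)$ is continuous on $S$ for almost every $y$. There is $F\ge1$, with finite moments of all orders, which bounds $|u|$, $|s_\theta|$ and $|\log(1+s_\theta)|$ for all $u\in S$ and $\theta\in\Theta$. Moreover, $\G_n\to\xi$ in law in $C(S)$. Finally, let
\[
Z_n=\sup_{u\in S}|\G_n(u)|,\qquad A_n=\max_{w\in\{1,\,1/(1+F)\}}\ \sup_{u,u'\in S}|(P_n-P_0)(uu'w)| .
\]
Then all moments of $Z_n$ and $\sqrt nA_n$ are bounded in $n$.
\end{lem}

\begin{proof}
We use resolution of singularities (Hironaka, 1964; see Watanabe, 2009, Theorem 2.3). Let $f\not\equiv0$ be real analytic near a point of $\R^d$. Then there are a neighborhood $V$ of the point and a proper analytic map $g$ from a $d$-dimensional manifold to $V$, whose image contains $V\setminus f^{-1}(0)$. Around each point of the manifold there are coordinates in which $f\circ g$ is a monomial times a non-vanishing analytic function.

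Apply this to $\chi^2$, which is analytic on $U\cap\R^d$. By compactness, $\{\theta\in\Theta:\chi(\theta)>0\}$ is covered by finitely many sets $g([-\rho/2,\rho/2]^d)$. In each chart, $g$ extends holomorphically to the polydisc of radius $\rho$ with values in $U$, and $\chi(g(x))\asymp|x^k|$ on the real cube, for some multi-index $k$.

Expand $s_{g(x)}(y)=\sum_\beta x^\beta b_\beta(y)$. Cauchy's inequalities give $\rho^{|\beta|}|b_\beta|\le F_0:=1+\sup_U|p_\theta/p_0|$. Since $\|s_{g(x)}\|\le C|x^k|$, we have $b_\beta=0$ almost everywhere unless $\beta\ge k$. Thus $s_{g(x)}/\chi(g(x))$ is a combination of the functions $\rho^{|\beta|}b_\beta$ with coefficients at most $C2^{-|\beta|}$. Collecting the charts, we obtain functions $|f_j|\le F_0$ and a summable sequence $(a_j)$ such that each $s_\theta/\chi(\theta)$ equals
\[
T(t)=\sum_jt_jf_j\quad\text{for some } t\in Q:=\prod_j[-a_j,a_j].
\]

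The set $Q$ is compact in $\ell^1$ and $T$ is continuous, so $S\subset T(Q)$ is compact. The set of pairs $(t,t')$ with $T(t)=T(t')$ in $L^2(P_0)$ is separable. Hence, outside one null set, this equality implies equality of the two series at $y$. Evaluation at $y$ is then well defined and continuous on $T(Q)$. The envelope $F$ exists by Condition \ref{cond}.

For the empirical process, the terms with $j>J$ contribute at most $\sum_{j>J}a_j\sqrt n|(P_n-P_0)f_j|$. The mean of this bound tends to zero as $J\to\infty$, uniformly in $n$. So the finite-dimensional central limit theorem gives convergence in $C(Q)$, and hence in $C(S)$. The moment bounds follow from the Minkowski and Marcinkiewicz--Zygmund inequalities, applied to the $f_j$ and to the $f_jf_kw$.
\end{proof}

Let $(e_i)$ be an orthonormal basis of the closed linear span $H$ of $S$, and identify $h\in H$ with $\langle h,\cdot\rangle\in C(S)$. We use two standard facts (Bogachev, 1998, Chapter 3). First, $\xi=\sum_i\xi_ie_i$ with i.i.d.\ standard normal $\xi_i$, the series converging in $C(S)$ almost surely and in mean square. Second, the support of $\xi$ is the closure $B$ of $H$ in $C(S)$.

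If $s$ is any mixture of the $s_\theta$, then $|s|\le F$ and $|\log(1+s)|\le F$. Considering separately $|s|\le1/2$ and $|s|>1/2$ gives
\begin{equation}\label{eq:log}
|\log(1+s)-s+s^2/2|\le20F^2|s|^3 .
\end{equation}
Write the log-likelihood ratio as a function of $v=\sqrt n\,s_\theta$, namely $\ell_n(v)=\sum_i\log(1+v(Y_i)/\sqrt n)$. Since $|v|\le F\|v\|$,
\begin{equation}\label{eq:local}
\big|\ell_n(v)-\G_n(v)+\|v\|^2/2\big|\le A_n\|v\|^2+20\|v\|^3P_nF^5/\sqrt n .
\end{equation}
Let $E_n=\{A_n\le n^{-1/4},\ P_nF^5\le P_0F^5+1\}$, so that $P(E_n^c)=O(n^{-k})$ for every $k$. Put $a=\frac14\min_{u\in S}P_0\{u^2/(1+F)\}>0$. The inequality $\log(1+x)\le x-x^2/\{2(1+x_+)\}$ shows that, on $E_n$ and for large $n$,
\begin{equation}\label{eq:global}
\ell_n(v)\le Z_n\|v\|-a\|v\|^2\quad\text{for all }v=\sqrt n\,s_\theta .
\end{equation}

We also record a consequence of Definition \ref{def:tangent}(a). By Potter's bound for regularly varying functions, there are $C_0$ and $\eps_0$ such that $c(R\eps)\le C_0R^{2r+1}c(\eps)$ whenever $R\ge1$ and $R\eps\le\eps_0$. If instead $\eps\le\eps_0<R\eps$, the same bound gives $1/c(\eps)\le CR^{2r+1}$. Hence, for small $\eps$, all the $\nu_{\eps,\lambda}$ belong to a set
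\[
\cM=\{\nu:\ \nu(\|v\|<R)\le C_1R^{2r+1}\text{ for all }R\ge1\},
\]
which is compact and metrizable in the vague topology. Definition \ref{def:tangent}(b) then says that $\cN$ is compact and that $\cN_\eps=\{\nu_{\eps,\lambda}:\lambda\in\Lambda\}$ converges to $\cN$ in Hausdorff distance.

\section{Proof of Theorem \ref{th:tame}}\label{S:tame}

We use two results. First, if $f(x,\theta)$ is subanalytic and integrable in $\theta$ for each $x$, then $\int f(x,\theta)\dd\theta$ is a polynomial in subanalytic functions of $x$ and logarithms of positive subanalytic functions (Comte, Lion and Rolin, 2000; Cluckers and Miller, 2011, Theorem 1.3). It is therefore definable in the structure $\R_{\mathrm{an},\exp}$. Second, this structure is o-minimal (van den Dries and Miller, 1994). In particular, every definable function of $\eps>0$ has a limit, possibly infinite, as $\eps\to0$. Ratios of definable functions, and their suprema and infima over $\Lambda$, are definable.

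\emph{The normalization.} Let
\[
c(\eps)=\sup_\lambda\int(1-\chi^2/\eps^2)_+\dd\Pi_\lambda ,
\]
and define $c^\delta$ in the same way from $\{\pi_\lambda^\delta\}$, for $\delta<1/2$. These functions are non-decreasing, $|c^\delta-c|\le2\delta c$, and $\sup_\lambda\Pi_\lambda(\chi\le\eps)\le\frac43c(2\eps)$.

As $\chi^2$ is subanalytic on $\Theta$, the function $c^\delta$ is definable. So $c^\delta(b\eps)/c^\delta(\eps)$ has a limit for every $b>0$. The limit for $b=2$ is finite, since otherwise $c^\delta$ would decay faster than every power of $\eps$, contrary to \eqref{eq:mass}. The limit is thus finite, positive, monotone and multiplicative in $b$, and equals $b^{2r}$ for some $r\ge0$. Since $2r=\lim\log c^\delta(\eps)/\log\eps$, the value of $r$ does not depend on $\delta$. Letting $\delta\to0$ proves Definition \ref{def:tangent}(a).

\emph{The limit.} Enumerate as $(\phi_i)$ the functions
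\[
v\mapsto P(\langle v,e_1\rangle,\dots,\langle v,e_k\rangle,\|v\|^2)\,(R^2-\|v\|^2)_+,
\]
where $k,R$ are integers and $P$ is a polynomial with rational coefficients. By the Stone--Weierstrass theorem,
\[
D(\nu,\nu')=\sum_i2^{-i}\min\{1,|\nu(\phi_i)-\nu'(\phi_i)|\}
\]
metrizes $\cM$. Let $D_k$ be the sum of the first $k$ terms. Fix $\nu\in\cM$ and put $\Delta_k(\eps)=\inf_\lambda D_k(\nu,\nu_{\eps,\lambda})$.

Define $\Delta_k^\delta$ likewise from $\{\pi_\lambda^\delta\}$ and $c^\delta$. The maps $\theta\mapsto\langle s_\theta,e_i\rangle$ are analytic near $\Theta$, so $\phi_i(s_\theta/\eps)$ is subanalytic in $(\eps,\theta)$. Hence $\Delta_k^\delta$ is definable and bounded, and converges as $\eps\to0$. Tameness and the bound defining $\cM$ give $|\Delta_k-\Delta_k^\delta|\le C_k\delta$ for small $\eps$. Therefore $\Delta_k(\eps)$ converges. Since $|\Delta_k(\eps)-D(\nu,\cN_\eps)|\le2^{-k}$, the distance $D(\nu,\cN_\eps)$ converges too, for every $\nu\in\cM$.

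Let $\cN$ be the set of $\nu$ for which this limit is zero. It satisfies Definition \ref{def:tangent}(b). It contains a non-zero measure, because $\sup_\lambda\int(1-\|v\|^2)_+\dd\nu_{\eps,\lambda}=1$ for all $\eps$. \qed

\medskip
\emph{Verification of (T1) and (T2).} For (T1), approximate $h$ uniformly by polynomials and take $\lambda'=\lambda$.

For (T2), write $\pi_\lambda=e^{-q}/Z$ on $\Theta$. Here $q$ is semialgebraic in $(\lambda,\theta)$ and homogeneous of degree one or two about a point of $\Theta$. The class contains a $\lambda'$ with exponent $q/2$. By convexity of $\Theta$ and a change of variables, $\int_\Theta e^{-q/2}\le2^dZ$. The function $w_L=e^{-q}1\{q\le L\}$ is subanalytic, and
\[
0\le\pi_\lambda-w_L/Z\le\delta'\pi_{\lambda'},\qquad\delta'=2^de^{-L/2}.
\]
Integrating gives $1-\delta'\le\int w_L/Z\le1$. Normalizing $w_L/Z$ therefore changes it by at most $\delta'\pi_\lambda/(1-\delta')$. It remains to take $L$ large.

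\section{Proof of Theorem \ref{th:limit}}\label{S:limit}

Write
\[
L_n(\lambda)=\frac{m_\lambda^{(n)}(Y)}{p_0^{(n)}(Y)}=c_n\int e^{\ell_n}\dd\nu_{n,\lambda},\qquad \bar L_n=\sup_\lambda L_n(\lambda).
\]
The priors form a separable set in the weak topology and the likelihood is continuous on $\Theta$. So the supremum can be taken over a countable set, and MMLEs exist for any $\delta_n>0$.

\emph{Convergence in law.} Use \eqref{eq:local} on a large ball, and \eqref{eq:global} with the bound defining $\cM$ outside it. For every $k$, this gives
\begin{equation}\label{eq:unif}
\sup_\lambda\int(1+\|v\|)^k\big|e^{\ell_n(v)}-e^{\G_n(v)-\|v\|^2/2}\big|\,\nu_{n,\lambda}(\mathrm dv)\to0\quad\text{in probability.}
\end{equation}
The bound defining $\cM$ also shows that $(z,\nu)\mapsto\int\phi\,e^{z-\|v\|^2/2}\dd\nu$ is continuous on $C(S)\times\cM$. This holds for every continuous $\phi$ of polynomial growth, real or $H$-valued, and for $\phi=z$. By tightness of $\G_n$ and the Hausdorff convergence of $\cN_\eps$,
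\begin{equation}\label{eq:max}
\bar L_n/c_n=\bar M(\G_n)+o_P(1),\qquad M(\G_n;\nu_{n,\hl_n})=\bar M(\G_n)+o_P(1).
\end{equation}
The function $\bar M$ is continuous and positive. Together with \eqref{eq:unif}, this proves (b) and the convergence in law in (a).

\emph{Moments.} Since $\cN\neq\{0\}$, there are $R$, $b_0>0$ and non-random $\lambda_n$ such that $\nu_{n,\lambda_n}(\|v\|\le R)\ge b_0$ for large $n$. On $E_n$, \eqref{eq:local} and \eqref{eq:global} give
\[
L_n(\lambda_n)/c_n\ge e^{-C(1+Z_n)},\qquad \sup_\lambda\int e^{\ell_n+a\|v\|^2/2}\dd\nu_{n,\lambda}\le Ce^{Z_n^2/a}.
\]
Hence, on $E_n$, the quantities $|\log(\bar L_n/c_n)|$, $|\log(L_n(\lambda_n)/c_n)|$ and $\log\mu_n(e^{a\|v\|^2/2})$ are at most $C(1+Z_n^2)$. By Markov's inequality, $\mu_n(\|v\|^{2k})\le C_k(1+Z_n^2)^k$ on $E_n$.

On $E_n^c$ we use $|\log L_n(\lambda)|\le nP_nF$, $\|v\|\le\sqrt n\|F\|$ and $|\log c_n|=O(\log n)$. Since $P(E_n^c)$ decays faster than every power of $n$, we conclude that
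\begin{equation}\label{eq:mom}
\log(\bar L_n/c_n),\quad\log(L_n(\lambda_n)/c_n),\quad\mu_n(\|v\|^k)\quad\text{have bounded moments of all orders.}
\end{equation}
This gives the convergence of means. As $KL(p_0^{(n)}\Vert m_\lambda^{(n)})=-E\log L_n(\lambda)$, the infimum in (a) lies between $-E\log\bar L_n$ and $-E\log L_n(\lambda_n)$. This completes the proof of (a).

\emph{Uniqueness of the mean.} For each $i$, the function $x\mapsto\log\bar M(z+xe_i)$ is convex, so it is differentiable outside a countable set. The variable $\xi_i$ has a density and is independent of $\xi-\xi_ie_i$. So, for $z=\xi$, the function is almost surely differentiable at $x=0$. If $\nu$ is a maximizer at $z$, the smooth function $x\mapsto\log M(z+xe_i;\nu)$ lies below it and agrees with it at zero. Their derivatives at zero therefore agree, which determines $\mu_{z,\nu}(\langle v,e_i\rangle)$. This proves that $\bar v(\xi)$ is well defined, and (c) follows from (b) and \eqref{eq:unif}.

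\emph{Scale invariance.} For $b>0$ define $\nu^b$ by $\nu^b(\phi)=b^{-2r}\int\phi(v/b)\,\nu(\mathrm dv)$. Then
\[
\nu_{b\eps,\lambda}=\frac{b^{2r}c(\eps)}{c(b\eps)}\,\nu_{\eps,\lambda}^b ,
\]
so $\nu\mapsto\nu^b$ maps $\cN$ onto itself. Let $M_t(z;\nu)=\int e^{z(v)-t\|v\|^2/2}\,\nu(\mathrm dv)$ and $\bar M_t=\max_{\nu\in\cN}M_t(\cdot\,;\nu)$. We obtain
\begin{equation}\label{eq:scale}
M_t(z;\nu^b)=b^{-2r}M_{t/b^2}(z/b;\nu),\qquad\bar M_t(z)=t^{-r}\bar M(z/\sqrt t).
\end{equation}
If $\nu$ maximizes $M(z;\cdot)$, then $b\mapsto b^{-2r}M_{1/b^2}(z/b;\nu)$ is maximal at $b=1$. Setting its derivative to zero gives \eqref{eq:state}. \qed

\section{Proof of Theorem \ref{th:main}}\label{S:main}

\emph{Step 1: the risk and WAIC.} Apply \eqref{eq:log} to $s=\bar v_n/\sqrt n$, which has mean zero and satisfies $|s|\le F\mu_n(\|v\|)/\sqrt n$. This gives
\[
\big|nK_n-\|\bar v_n\|^2/2\big|\le20P_0F^5\,\mu_n(\|v\|)^3/\sqrt n .
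\]
By Theorem \ref{th:limit}(c) and \eqref{eq:mom}, $nEK_n\to\frac12E\|\bar v(\xi)\|^2=r+\kappa<\infty$. This limit does not depend on which MMLE is used.

Inequality \eqref{eq:log} also gives $|\sqrt n\log(1+s_\theta)-v|\le CF^5\|v\|^2/\sqrt n$. The definition of $A_n$ gives $|P_n(vv')-\langle v,v'\rangle|\le A_n\|v\|\|v'\|$. Consequently
\begin{align*}
-\sum_i\log\frac{q_n}{p_0}(Y_i)&=-\mu_n(\G_n)+\tfrac12\|\bar v_n\|^2+o(1),\\
\sum_i\Var\big(\log p_\theta(Y_i)\mid Y\big)&=\mu_n(\|v\|^2)-\|\bar v_n\|^2+o(1).
\end{align*}
The remainders tend to zero in $L^1$, by Lemma \ref{lem:scores} and \eqref{eq:mom}. Hence $n(K_n+W_n)=\mu_n(\|v\|^2-\G_n)+o(1)$. By \eqref{eq:unif} and Theorem \ref{th:limit}(b),(d), this tends to $2r$ in probability, and by \eqref{eq:mom} also in $L^1$. So $nEW_n\to r-\kappa$.

\emph{Step 2: $\kappa\ge0$.} In this step and the next, take $\delta_i=i^{-2}$. We have
\[
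\bar L_{i+1}\ge L_{i+1}(\hl_i)=L_i(\hl_i)\,\frac{q_i}{p_0}(Y_{i+1}),
\]
and therefore
\[
D_i:=\log\bar L_{i+1}-\log\bar L_i-\log\frac{q_i}{p_0}(Y_{i+1})+i^{-2}\ge0 .
\]
By Theorem \ref{th:limit}(a), $E\log\bar L_{2n}-E\log\bar L_n=\log(c_{2n}/c_n)+o(1)\to-r\log2$. With Step 1 this gives
\begin{equation}\label{eq:ftl}
E\sum_{i=n}^{2n-1}D_i\to-r\log2+(r+\kappa)\log2=\kappa\log2 .
\end{equation}
Thus $\kappa\ge0$.

For the equivalences, say that $\nu\in\cN$ \emph{dominates at time $t$} if $M_t(z;\nu)=\bar M_t(z)$ for all $z\in B$. Let (D) be the statement that some $\nu\in\cN$ dominates at some time $t>0$. We prove (i)$\Rightarrow$(D)$\Rightarrow$(ii)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(D). The implication (iii)$\Rightarrow$(iv) is trivial. We use the identity
\begin{equation}\label{eq:mart}
EM_{t+h}(z+\sqrt h\,\xi;\nu)=M_t(z;\nu),\qquad t,h>0 .
\end{equation}

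\emph{Step 3: (i) implies (D).} If $\kappa=0$, then \eqref{eq:ftl} gives
\[
\frac{\bar L_{2n}}{\bar L_n}=e^{o_P(1)}\prod_{i=n}^{2n-1}\frac{q_i}{p_0}(Y_{i+1}),
\]
and the product has expectation one. Let $\xi'$ be an independent copy of $\xi$. By \eqref{eq:max} and \eqref{eq:scale}, the left side converges in law to
\[
\frac{2^{-r}\bar M((\xi+\xi')/\sqrt2)}{\bar M(\xi)}=\frac{\bar M_2(\xi+\xi')}{\bar M(\xi)} .
\]
By Fatou's lemma this limit has expectation at most one. So there is $z\in B$ with $E\bar M_2(z+\xi')\le\bar M(z)$.

Let $\nu$ maximize $M(z;\cdot)$. By \eqref{eq:mart}, $EM_2(z+\xi';\nu)=\bar M(z)$. Since $M_2(\cdot\,;\nu)\le\bar M_2$, the two functions agree almost surely at $z+\xi'$. They are continuous, so they agree on the support $z+B=B$. Thus $\nu$ dominates at time $2$.

\emph{Step 4: (D) implies (ii).} By \eqref{eq:scale}, every time $t>0$ has a dominating measure. By \eqref{eq:mart}, a measure that dominates at time $t$ also dominates at all earlier times. Two measures that dominate at the same time $t$ have equal values of $M_t(h;\cdot)$ for all $h\in H$, so they coincide by uniqueness of Laplace transforms. Hence a single $\nu^*$ dominates at all times.

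Fix $\nu\in\cN$ and a bounded continuous $\phi\ge0$ on $\R^k$. Multiply the inequality
\[
M_{1+t}(\sqrt t\,\xi;\nu)\le M_{1+t}(\sqrt t\,\xi;\nu^*)
\]
by $\phi(\xi_{1:k}/\sqrt t)$ and take expectations. Write $v_{1:k}=(\langle v,e_i\rangle)_{i\le k}$. Tilting the law of $\xi$ by $e^{\sqrt t\xi(v)-t\|v\|^2/2}$ shifts $\xi_{1:k}$ by $\sqrt t\,v_{1:k}$, so we obtain
\[
\int E\phi\big(v_{1:k}+\xi_{1:k}/\sqrt t\big)\,e^{-\|v\|^2/2}\,(\nu^*-\nu)(\mathrm dv)\ge0 .
\]
Letting $t\to\infty$ shows that the finite signed measure $e^{-\|v\|^2/2}(\nu^*-\nu)$ is non-negative on cylinder sets. These form an algebra that generates the Borel sets, so $\nu\le\nu^*$.

\emph{Step 5: (ii) implies (i) and (iii).} Under (ii), $\nu^*$ is the only maximizer of $M(z;\cdot)$, for every $z$. So $\nu_{n,\hl_n}\to\nu^*$ in probability, by Theorem \ref{th:limit}(b). Choose non-random $\lambda_n$ with $\nu_{n,\lambda_n}\to\nu^*$. By \eqref{eq:unif}, the posterior laws of $v$ under $\hl_n$ and under $\lambda_n$ are both at bounded Lipschitz distance $o_P(1)$ from $\mu_{\G_n,\nu^*}$. This proves (iii).

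Put $\mu=\mu_{\xi,\nu^*}$. By \eqref{eq:mom} and Fatou's lemma, $E\mu(\|v\|^2)<\infty$. The derivative of $\mu(\langle v,e_i\rangle)$ with respect to $\xi_i$ is $\Var_\mu\langle v,e_i\rangle$. Gaussian integration by parts then gives
\[
E\,\mu\Big(\sum_{i\le k}\xi_i\langle v,e_i\rangle\Big)=\sum_{i\le k}E\Var_\mu\langle v,e_i\rangle .
\]
Let $k\to\infty$, using the mean square convergence of $\sum_i\xi_ie_i$ in $C(S)$ and the Cauchy--Schwarz inequality. We get $E\mu(\xi)=E\mu(\|v\|^2)-E\|\bar v(\xi)\|^2$. Together with \eqref{eq:state}, this gives $E\|\bar v(\xi)\|^2=2r$, which is (i).

\emph{Step 6: (iv) implies (D).} Let $\mu_n^B$ be the posterior law of $v$ under the non-random prior $\Pi_n$. For continuous compactly supported $\phi$ on $\cV$, put $T_n(\phi)=\mu_n^B(\phi e^{-\ell_n})$. This is the prior expectation of $\phi(v)$ divided by the marginal likelihood ratio. So, if $T_n'$ is computed from an independent sample,
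\[
T_n(\phi)T_n'(\psi)=T_n(\psi)T_n'(\phi)\qquad\text{for all }\phi,\psi .
\]
With probability arbitrarily close to one, the functions $\phi e^{-\G_n+\|v\|^2/2}$ lie in a fixed bounded, uniformly equicontinuous family. Hence \eqref{eq:local}, (iv), \eqref{eq:unif} and \eqref{eq:max} give
\[
T_n(\phi)=\mu_n\big(\phi e^{-\G_n+\|v\|^2/2}\big)+o_P(1)=\nu_{n,\hl_n}(\phi)/\bar M(\G_n)+o_P(1).
\]
Pass to a subsequence as in Theorem \ref{th:limit}(b). For independent copies $\hat\nu,\hat\nu'$ of the limit, $\hat\nu(\phi)\hat\nu'(\psi)=\hat\nu(\psi)\hat\nu'(\phi)$ almost surely. Using a countable determining family of test functions, we see that the non-zero measures $\hat\nu$ and $\hat\nu'$ are almost surely proportional.

By Fubini's theorem, $\hat\nu$ is then almost surely a multiple of one non-random measure. Being a maximizer, it equals the largest multiple $\nu^*$ of that measure in the compact set $\cN$. So $M(\xi;\nu^*)=\bar M(\xi)$ almost surely, and by continuity $\nu^*$ dominates at time $1$. \qed

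\section{Proofs for Sections \ref{sec:hb} and \ref{sec:ex}}\label{S:ex}

\subsection{Proof of Proposition \ref{prop:hb}}

The class is of type (T2) and satisfies \eqref{eq:mass}, so the statement on EB follows from Theorem \ref{th:main}. Let $\Pi_H$ be the hierarchical prior and $m_H^{(n)}$ its marginal density. By the chain rule, its cumulative risk is $KL(p_0^{(n)}\Vert m_H^{(n)})$. Since $m_H^{(n)}\le\sup_\tau m_\tau^{(n)}$, Theorem \ref{th:limit}(a) bounds this below by $(r+o(1))\log n$.

For the upper bound, let $\eps=n^{-1/2}$ and take $c$ as in Section \ref{S:tame}. Choose $\tau$ with $\Pi_\tau(\chi\le\eps)\ge c(\eps)/2$. First replace each $\tau_j<\eps^2$ by $\eps^2$. Under both values, the block $\theta_j$ has norm at most $\eps$, except with probability $O(e^{-1/(4\eps^2)})=o(c(\eps))$. As $\chi$ is Lipschitz, the new prior gives mass at least $c(\eps)/4$ to $\{\chi\le C\eps\}$.

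Next replace each $\tau_j>1$ by $1$, and round the others up to a power of two. This decreases the prior density by at most a constant factor. The resulting hyperparameter has hyperprior mass at least $C^{-1}(\log n)^{-2J}$. Therefore
\[
\Pi_H(\chi\le C\eps)\ge C^{-1}c(\eps)(\log n)^{-2J}.
\]
By \eqref{eq:log}, $KL(p_0\Vert p_\theta)\le C\chi^2(\theta)$. Restricting the marginal integral to $\{\chi\le C\eps\}$ and using Jensen's inequality gives
\[
KL(p_0^{(n)}\Vert m_H^{(n)})\le C-\log\Pi_H(\chi\le C\eps)=(r+o(1))\log n. \qed
\]

\subsection{Proof of Proposition \ref{prop:ard}}

\emph{The tangent class.} Let $\dot\ell$ be the score at $\theta_0$. We have $\chi(\theta)\asymp|\theta-\theta_0|$ on $\Theta$, and $\|s_\theta-\dot\ell^T(\theta-\theta_0)\|\le C\chi^2(\theta)$. Identify $v=\dot\ell^Th$ with $h=(h_\eta,h_\beta)\in\R^d$, and take $c(\eps)=\eps^{d_\eta}$.

The probabilities that normalize the truncated laws of the $\beta_j$ are bounded below, and tend to one as $\tau_j\to0$. If $\tau_j/\eps\to t_j<\infty$, the law of $\beta_j/\eps$ converges to that of $t_jU_j$. If $\tau_j/\eps\to\infty$, it converges vaguely to zero. So Definition \ref{def:tangent} holds with $r=d_\eta/2$, and $\cN$ consists of zero and the measures
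\[
q\,\mathrm{Leb}(\mathrm dh_\eta)\otimes\mathrm{Law}(t_1U_1,\dots,t_JU_J),\qquad t\in[0,\infty)^J,
\]
with $q$ in the closure of the set of values $\pi(\eta_0\mid\lambda_0)$. A greatest element would have to dominate both the measure with $t=0$ and the one with $t=(1,\dots,1)$, at the largest $q$. These are mutually singular, and the second factor always has mass one. So there is no greatest element, and $\kappa>0$.

\emph{Super-efficiency.} Write $\xi(v)=h^TIX$ with $X\sim N(0,I^{-1})$. Put
\[
\Sigma=(I^{-1})_{\beta\beta},\qquad A=I_{\eta\eta}^{-1}I_{\eta\beta},\qquad V=X_\eta+AX_\beta\sim N(0,I_{\eta\eta}^{-1}).
\]
For $\beta$-vectors, let $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to the inner product given by $\Sigma^{-1}$. Completing the square shows that, under the limit posterior $\mu$,
\begin{equation}\label{eq:cond}
h_\eta\mid h_\beta\sim N(V-Ah_\beta,\ I_{\eta\eta}^{-1}).
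\end{equation}
The marginal of $h_\beta$ is its limiting prior weighted by $e^{-|h_\beta-X_\beta|^2/2}$, and $t$ maximizes the integral of this weight. Let $\bar h$ be the posterior mean of $h_\beta$. Then $\|\bar v\|^2=V^TI_{\eta\eta}V+|\bar h|^2$, so $2\kappa=E|\bar h|^2$. Identity \eqref{eq:state} reduces to
\begin{equation}\label{eq:beta}
\mu(|h_\beta|^2)=\langle X_\beta,\bar h\rangle .
\end{equation}
If $\bar h\ne0$, then $t\ne0$ and the law of $h_\beta$ is not a point mass. In that case $|\bar h|^2<\mu(|h_\beta|^2)\le|X_\beta||\bar h|$. Hence $|\bar h|<|X_\beta|$ almost surely, and $2\kappa<d_\beta$. Finally,
\[
\|\bar v_n-\sqrt n\,\dot\ell^T(\hat\theta_n-\theta_0)\|\le C\mu_n(\|v\|^2)/\sqrt n ,
\]
so \eqref{eq:mom} gives the limit of the risk of $\hat\theta_n$.

\emph{Marginal merging.} Every maximizer has the largest $q$, so $\pi(\eta_0\mid\hl_{0,n})$ converges in probability to its supremum. By equicontinuity, \eqref{eq:unif} and the expansion of $s_\theta$, the EB posterior of $h=\sqrt n(\theta-\theta_0)$ is within $o_P(1)$ in total variation of a law that satisfies \eqref{eq:cond}, with $X$ replaced by $I^{-1}n^{-1/2}\sum_i\dot\ell(Y_i)$. By the Bernstein--von Mises theorem, the same holds for the oracle posterior, with $h_\beta=0$, and for a continuous positive prior, with $h_\beta\sim N(X_\beta,\Sigma)$. If $A=0$, the three marginals of $h_\eta$ therefore merge.

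Suppose that $A\ne0$. By \eqref{eq:cond}, the limiting marginal of $h_\eta$ determines the law of $Ah_\beta$, given $V$. By \eqref{eq:beta}, $\mu(|h_\beta|^2)\le|X_\beta|^2$. So, for small $X_\beta$, the law of $Ah_\beta$ is not $N(AX_\beta,A\Sigma A^T)$. This event has positive probability, which excludes merging with the posterior from a continuous positive prior.

For the oracle, take a Lebesgue point $x$ of $\rho=\prod_j\rho_j$ with $\rho(x)>0$ and all blocks $x_j\ne0$. At $X_\beta=Lx$, the choice $t=(L,\dots,L)$ gives an integrated weight of order $L^{-d_\beta}$ as $L\to\infty$. Any $t$ with a zero coordinate gives $O(e^{-L^2/C})$. So, for a large $L$ and all $X_\beta$ near $Lx$, every maximizer has all $t_j>0$. Then $h_\beta$ has a Lebesgue density and $Ah_\beta\ne0$ almost surely. This excludes merging with the oracle. \qed

\subsection{Proof of Proposition \ref{prop:mix}}

Condition \ref{cond} holds, with $K-1$ free weights and envelopes $Ce^{C|y|}$ and $C(1+|y|)$. Let $\Delta(\gamma)=\min_l|\gamma-\gamma_l^0|$, and let $J_l$ be the set of components whose nearest true location is $\gamma_l^0$, with ties broken arbitrarily. We first show that
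\begin{equation}\label{eq:geom}
\sum_jw_j\Delta(\gamma_j)^2+\sum_l\Big|\sum_{j\in J_l}w_j-w_l^0\Big|+\sum_l\Big|\sum_{j\in J_l}w_j(\gamma_j-\gamma_l^0)\Big|\le C\chi(\theta).
\end{equation}
Inequalities of this form are known (Rousseau and Mengersen, 2011; Gassiat and van Handel, 2014), and the Gaussian case has a short proof. Every polynomial $P$ can be written as $P(\gamma)=\int\tilde P(y)\varphi(y-\gamma)\dd y$ for a polynomial $\tilde P$. Hence
\[
\Big|\sum_jw_jP(\gamma_j)-\sum_lw_l^0P(\gamma_l^0)\Big|=|\langle\tilde P,s_\theta\rangle|\le C_P\,\chi(\theta).
\]
The choice $P=\prod_l|\gamma-\gamma_l^0|^2$, which is comparable to $\Delta^2$ on $\Gamma$, bounds the first sum in \eqref{eq:geom}. For the other sums, take polynomials with prescribed values and gradients at the $\gamma_l^0$. Their Taylor remainders are bounded by a multiple of the first sum.

\emph{Prior mass.} On $\{\chi\le\eps\}$, with $\eps$ small, the heaviest component of each $J_l$ has weight bounded below. Call it leading, and call the other components spare. By symmetry we may suppose that component $l$ leads $J_l$, at the cost of a constant factor.

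Given the spare components, \eqref{eq:geom} confines the $K_0-1$ free leading weights and the $K_0$ leading locations to a set of volume $O(\eps^{K_0(m+1)-1})$. Each spare component satisfies $w_j\le C\eps/\Delta(\gamma_j)^2$, and so contributes a factor at most $C\eps^\alpha\int_\Gamma\Delta^{-2\alpha}\dd\gamma$. This integral is finite because $2\alpha<m$. Thus $\sup_\lambda\Pi_\lambda(\chi\le\eps)\le C\eps^{2r}$. The part of this event where some spare component has $\Delta(\gamma_j)<\delta$ has mass at most $C\eps^{2r}\delta^{m-2\alpha}$.

\emph{The tangent class.} Take $c(\eps)=\eps^{2r}$, and consider the region where all spare components have $\Delta(\gamma_j)\ge\delta$. Write $w_j=\eps\omega_j$ for $j>K_0$. Write the leading locations and the renormalized leading weights as their true values plus $\eps h$. By \eqref{eq:geom}, $(h,\omega)$ is bounded on $\{\chi\le R\eps\}$ by a constant depending on $R$ and $\delta$. Uniformly on bounded sets,
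\[
s_\theta/\eps\to v=\dot\ell^Th+\sum_{j>K_0}\omega_j\Big\{\frac{\varphi(\cdot-\gamma_j)}{p_0}-1\Big\},
\]
where $\dot\ell$ is the score of the $K_0$-component model. The prior density of $(h,\omega,\gamma_{K_0+1},\dots,\gamma_K)$, divided by $\eps^{2r}$, is asymptotic to a constant times $G_\lambda\prod_j\omega_j^{\alpha-1}$, uniformly in $\lambda$.

Let $\nu_\lambda$ be the image under $v$ of the measure with this limiting density. The bound $C\delta^{m-2\alpha}$ lets us remove the restriction on the spare components. We conclude that $\nu_{\eps,\lambda}\to\nu_\lambda$ uniformly in $\lambda$, so $\cN=\{\nu_\lambda:\lambda\in\Lambda\}$. A fixed or hierarchical prior has the one-element tangent class $\{\int\nu_\lambda\dd H(\lambda)\}$, with the same index. Its risk is $(r+o(1))/n$ by Theorem \ref{th:main}.

\emph{The order on $\cN$.} Gaussian densities at distinct locations, together with their first derivatives, are linearly independent. So, outside a null set, $v$ determines the unordered spare locations. Since $G_\lambda$ is symmetric, it is a function of $v$, and the $\nu_\lambda$ have densities $G_\lambda$ with respect to one common measure. By continuity, $\nu_\lambda\le\nu_{\lambda^*}$ if and only if $G_\lambda\le G_{\lambda^*}$ everywhere. Theorem \ref{th:main} now gives the criterion for $\kappa=0$.

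Suppose that $G_\lambda\le G_{\lambda^*}$ for all $\lambda$. Integrating over the spare locations shows that $\lambda^*$ maximizes $\prod_lg_\lambda(\gamma_l^0)$. Under the last assumption of the proposition, $\lambda^*$ is interior, so $\sum_l\nabla_\lambda\log g_{\lambda^*}(\gamma_l^0)=0$. The first-order condition for $G_\lambda(\gamma,\dots,\gamma)$ then gives $\nabla_\lambda\log g_{\lambda^*}(\gamma)=0$ for all $\gamma$, a contradiction. Hence $\kappa>0$.

Finally, suppose that $\hl_n-\lambda_n\to0$ in probability for non-random $\lambda_n$, which we may take in $\Lambda$. By uniform continuity of $\log g_\lambda(\gamma)$, the two posteriors would merge in total variation. Theorem \ref{th:main} excludes this when $\kappa>0$. \qed

\end{document}
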